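\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{Mendescon}{Mendes' Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A Lyapunov function for Anosov time-one maps]{Lyapunov Functions and Conjugacy:\\ A short proof of the Mendes Conjecture\\ for time-one maps of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendes conjectured that a translation and a linear saddle are, up to topological conjugacy, the only orientation-preserving Anosov diffeomorphisms of the plane. This is false in general, but Groisman and Nitecki proved it for time-one maps of $C^1$ flows. We give a short proof of their theorem. The stable and unstable components of the velocity field yield an explicit Lyapunov function, and the conjugacy is read off from its zero set.
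\end{abstract}

\maketitle

\section{Introduction}

On a compact manifold, whether a diffeomorphism is Anosov does not depend on the metric, and the Anosov property forces recurrence. Both statements fail on open manifolds: White \cite{White} found a complete metric on $\R^2$ that makes a translation Anosov. Mendes \cite{Mendes} then studied the following class of maps.

\begin{definition}\label{dfn:Anosov}
An \textbf{Anosov structure} for a diffeomorphism $f\colon\R^2\to\R^2$ is a complete Riemannian metric together with two continuous $f$-invariant foliations by $C^1$ curves, called \textbf{stable} and \textbf{unstable}. Their tangent line fields $E^s$ and $E^u$ are required to be continuous and to satisfy
\[
\norm{Df^{n}v}\le C\lambda^{-n}\norm{v}\quad(v\in E^s),\qquad
\norm{Df^{-n}v}\le C\lambda^{-n}\norm{v}\quad(v\in E^u)
\]
for some constants $C>0$, $\lambda>1$ and all integers $n\ge0$.
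\end{definition}

The basic examples are the time-one maps $T$ and $A$ of the flows
\[
T^t(x,y)=(x+t,y),\qquad A^t(x,y)=(2^tx,2^{-t}y).
\]

\begin{Mendescon}
Every orientation-preserving diffeomorphism of $\R^2$ with an Anosov structure is topologically conjugate to $T$ or to $A$.
\end{Mendescon}

Mendes showed that such a map has at most one nonwandering point. We need only the following weaker statement, for which the Appendix supplies a proof.

\begin{theorem}[Mendes \cite{Mendes}]\label{thm:Mendes}
A diffeomorphism of $\R^2$ with an Anosov structure has at most one fixed point.
\end{theorem}

Matsumoto \cite{Matsumoto} disproved the conjecture with an example having no fixed point. (For recent work on Anosov maps of open manifolds see \cite{BD,LRR,UY}.) Groisman and Nitecki had earlier proved it for maps that embed in a flow, and our purpose is to give a simpler proof of their result.

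\begin{ThmA}[Groisman--Nitecki \cite{GN2}]
Let $\varphi^t$ be a $C^1$ flow on $\R^2$ whose time-one map $f=\varphi^1$ has an Anosov structure. Then $f$ is topologically conjugate to $T$ or to $A$.
\end{ThmA}

By Theorem~\ref{thm:Mendes} there are two cases, and in each we conjugate the whole flow to a model:
\begin{description}
\item[Case 1] $f$ has no fixed point, and the model is $T^t$;
\item[Case 2] $f$ has exactly one fixed point, and the model is $A^t$.
\end{description}

The proof in \cite{GN2}, the only one we know of, goes through plane topology. It first shows that a nontrivial orbit foliation has a Reeb component. It then follows a second $f$-invariant foliation through that component to find an invariant leaf. In Case 2 this is applied in each quadrant, with the help of a further theorem of Mendes on prolongational limit sets, and the conjugacy is assembled from fundamental domains.

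We use none of these steps. In particular we do not reprove the invariant leaf theorem of \cite{GN2}, which holds without hyperbolicity. Instead we apply the hyperbolic estimates to the velocity field of the flow, and obtain the following in a few lines.

\begin{ThmB}
Under the hypotheses of Theorem A, there is a continuous function $L\colon\R^2\to\R$, vanishing at the fixed points of $f$, such that
\begin{equation}\label{eqn:length}
\operatorname{length}\{\varphi^t(w):a\le t\le b\}\ \le\ L(\varphi^b(w))-L(\varphi^a(w))
\end{equation}
for all $w\in\R^2$ and $a\le b$.
\end{ThmB}

In Section~\ref{sec:Lyap} we prove Theorem B and deduce that the flow retracts the plane onto $\Sigma=L^{-1}(0)$. In Section~\ref{sec:Mendes} we see that $\Sigma$ is a line in Case 1, which settles that case at once. In Case 2 it is a union of four rays, along which the local Grobman--Hartman conjugacy extends to the plane. The conjugacy is not claimed to respect the stable and unstable foliations; by \cite{GN1} it cannot in general.

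Several of the devices are borrowed. Building Lyapunov functions from a hyperbolic splitting is in the spirit of Lewowicz \cite{Lewowicz}, and using their level sets as cross sections is classical \cite{Wilson}. Inequality \eqref{eqn:length} is a continuous-time form of Caristi's condition \cite{Caristi}, and we draw a retraction from it as \L ojasiewicz does for analytic gradients \cite{Loj}. Li, Rojas and Roma\~na \cite{LRR} split an invariant vector into its stable and unstable parts to obtain growth estimates for affine Anosov maps.

\section{A Lyapunov function for a time-one map}\label{sec:Lyap}

From now on $\varphi^t$ and $f$ are as in Theorem A. Lengths, and the distance $d$, refer to the complete metric of the Anosov structure. We assume only that $(t,w)\mapsto\varphi^t(w)$ is $C^1$, so the velocity field $X=\partial_t\varphi^t|_{t=0}$ is continuous. The line fields $E^s$ and $E^u$ need not be preserved by $\varphi^t$ at non-integer times.

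\subsection{Splitting the velocity field}

No nonzero vector satisfies both estimates of Definition~\ref{dfn:Anosov} along its orbit, so $E^s$ and $E^u$ are transverse. Write $X=X^s+X^u$ accordingly, and consider the continuous functions
\[
s=\norm{X^s},\qquad u=\norm{X^u}.
\]
Since $f$ commutes with the flow, $Df\cdot X=X\circ f$. Since $Df$ preserves the splitting, the same identity holds for $X^s$ and for $X^u$. Hence
\begin{equation}\label{eqn:decay}
s\circ f^{n}\le C\lambda^{-n}s,\qquad u\circ f^{-n}\le C\lambda^{-n}u\qquad(n\ge0).
\end{equation}
In particular $s=u=0$ at a fixed point of $f$, so $f$ and the flow have the same fixed points.

\begin{proof}[Proof of Theorem B]
Set
\[
L(w)=\int_{-\infty}^0u(\varphi^t(w))\,dt-\int_0^{\infty}s(\varphi^t(w))\,dt.
\]
By \eqref{eqn:decay},
\[
\int_n^{n+1}s(\varphi^t(w))\,dt\le C\lambda^{-n}\int_0^1s(\varphi^t(w))\,dt,
\]
and likewise for $u$ in backward time. So both integrals converge uniformly on compact sets, and $L$ is continuous. It vanishes at fixed points. Finally, by the triangle inequality,
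\[
L(\varphi^b(w))-L(\varphi^a(w))=\int_a^b(u+s)(\varphi^t(w))\,dt\ge\int_a^b\norm{X(\varphi^t(w))}\,dt.\qedhere
\]
\end{proof}

\subsection{The zero set}

Let $\Sigma=L^{-1}(0)$, and let $\Sigma^*$ be $\Sigma$ with the fixed points removed.

By \eqref{eqn:length}, $L$ is strictly increasing along every nonconstant orbit, so an orbit meets $\Sigma$ in at most one point. If the orbit of $w$ meets $\Sigma$, call that point $\pi(w)$. If it does not, then $L$ has constant sign on it. When the sign is negative, \eqref{eqn:length} bounds the length of the forward half-orbit by $|L(w)|$; when it is positive, the same holds for the backward half-orbit. By completeness this half-orbit converges. Its limit is a fixed point, hence lies in $\Sigma$, and we call it $\pi(w)$.

Thus $\pi\colon\R^2\to\Sigma$ is constant on orbits and is the identity on $\Sigma$. In all cases,
\begin{equation}\label{eqn:short}
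\text{the orbit arc from $w$ to $\pi(w)$ has length at most $|L(w)|$.}
\end{equation}

\begin{prop}\label{prop:section}
\begin{enumerate}
\item The map $\pi$ is continuous. Hence $\Sigma$, as a retract of the plane, is path connected and simply connected.
\item The map $(\sigma,t)\mapsto\varphi^t(\sigma)$ is a homeomorphism from $\Sigma^*\times\R$ onto the open set $\Omega=\pi^{-1}(\Sigma^*)$.
\item $\Sigma^*$ is a topological $1$-manifold without boundary.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For every $t$, invariance of $\pi$ and \eqref{eqn:short} give
\[
d(\pi(w),\pi(w'))\le|L(\varphi^t(w))|+d(\varphi^t(w),\varphi^t(w'))+|L(\varphi^t(w'))|.
\]
As $w'\to w$, the right side tends to $2|L(\varphi^t(w))|$. This is arbitrarily small for suitable $t$, because $L$ vanishes at the point $\pi(w)$ of the orbit closure.

(2) The set $\Omega$ is open by (1). For $w\in\Omega$, the strictly increasing function $t\mapsto L(\varphi^t(w))$ has a unique zero $\tau(w)$. Since the function changes sign there, $\tau$ is continuous. So $w\mapsto(\pi(w),-\tau(w))$ is a continuous inverse.

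(3) Let $I\subset\Omega$ be a short open segment through $\sigma\in\Sigma^*$, transverse to $X$. By the inverse function theorem, $(w,t)\mapsto\varphi^t(w)$ is a chart around $\sigma$ on $I\times(-\delta,\delta)$, if $I$ and $\delta$ are small. Shrink $I$ so that $|\tau|<\delta$ on $I$. In this chart $\Sigma$ is the graph of the continuous function $\tau|_I$.
\end{proof}

\begin{remark}
Theorem B and parts (1) and (2) use neither the foliations nor the dimension. On any complete Riemannian manifold, a $C^1$ flow without fixed points whose time-one map has a continuous, uniformly hyperbolic splitting is therefore conjugate to the translation flow on a product $\Sigma\times\R$.
\end{remark}

\section{The Mendes Conjecture for time-one maps}\label{sec:Mendes}

\subsection{Case 1: $f$ has no fixed point}

\begin{prop}\label{prop:case1}
If $f$ has no fixed point, there is a homeomorphism $H$ of $\R^2$ with $H\circ T^t=\varphi^t\circ H$ for all $t$.
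\end{prop}

\begin{proof}
Here $\Sigma=\Sigma^*$ and $\Omega=\R^2$. By Proposition~\ref{prop:section}, $\Sigma$ is a connected, simply connected $1$-manifold, so there is a homeomorphism $\gamma\colon\R\to\Sigma$. Take $H(x,y)=\varphi^x(\gamma(y))$.
\end{proof}

\subsection{Case 2: $f$ has a fixed point}

Let $p$ be the unique fixed point, and let $B=(-1,1)^2$. We recall the Grobman--Hartman theorem \cite[Ch.~2, \S4]{PdM}. Suppose a $C^1$ vector field vanishes at $p$ and its derivative $M$ there has no eigenvalue on the imaginary axis. Then a homeomorphism from a neighborhood of $0$ to a neighborhood of $p$ matches the orbit arcs of $e^{tM}$ with those of the field, preserving time.

\begin{lemma}\label{lem:local}
There is a homeomorphism $h$ from $B$ onto an open neighborhood of $p$, with $h(0)=p$, that matches the orbit arcs of $A^t$ in $B$ with those of $\varphi^t$ in $h(B)$, preserving time.
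\end{lemma}

\begin{proof}
We may assume that $X$ is $C^1$ near $p$, by the usual averaging trick (cf.\ \cite{Hart}). Indeed, for small $\epsilon>0$ the map $\chi=\frac1\epsilon\int_0^\epsilon\varphi^t\,dt$ is a $C^1$ coordinate change near $p$, and $D\chi\cdot X=(\varphi^\epsilon-\mathrm{id})/\epsilon$ is $C^1$.

Now $M=DX(p)$ satisfies $e^M=Df(p)$, which contracts $E^s$ and expands $E^u$. So $M$ has real eigenvalues $\alpha\log2$ and $-\beta\log 2$ with $\alpha,\beta>0$. In eigencoordinates, the map
\[
(x,y)\mapsto c\,\bigl(\sgn(x)|x|^{\alpha},\ \sgn(y)|y|^{\beta}\bigr)
\]
conjugates $A^t$ to $e^{tM}$. Take $c>0$ small and compose with the Grobman--Hartman homeomorphism.
\end{proof}

Each orbit of $A^t$ meets $B$ in at most one arc. Therefore the rule $h(A^tz)=\varphi^t(h(z))$ extends $h$ to a continuous equivariant map on $\bigcup_tA^tB=\{|xy|<1\}$. We continue to write $h^{-1}$ for the inverse of $h|_B$.

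Let $Z=\{xy=0\}$ be the union of the axes and $\Delta=\{|x|=|y|\}$ the union of the diagonals. For the linear flow, the role of $\pi$ is played by the invariant retraction
\[
\pi_0\colon\R^2\to\Delta,\qquad \pi_0(x,y)=\sqrt{|xy|}\,(\sgn x,\sgn y).
\]

\begin{lemma}\label{lem:cross}
\begin{enumerate}
\item $h$ maps $Z$ bijectively onto $\pi^{-1}(p)$.
\item There is a homeomorphism $G\colon\Delta\to\Sigma$ that agrees with $\pi\circ h$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbits in $\pi^{-1}(p)$ are those that converge to $p$ in one time direction. By Lemma~\ref{lem:local} they are the images of the orbits in $Z$. The map $h$ is injective on each axis, since two points of one axis can be flowed into $B$ simultaneously. The images of the two axes meet only at $p$, since away from $0$ the function $L\circ h$ is positive on the $x$-axis and negative on the $y$-axis.

(2) Consider the continuous maps $g=\pi\circ h$ on $\Delta\cap B$ and $k=\pi_0\circ h^{-1}$ on $\Sigma\cap h(B)$. For $z\in B$, the point $\pi_0(z)\in B$ lies in the orbit closure of $z$, so $\pi h\pi_0(z)=\pi h(z)$. This gives $g\circ k=\mathrm{id}$.

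Conversely, if $z\in\Delta$ is close to $0$, then by \eqref{eqn:short} the orbit arc from $h(z)$ to $g(z)$ stays in $h(B)$. So $h^{-1}g(z)$ lies in the orbit closure of $z$, and $kg(z)=\pi_0(z)=z$. Hence $g$ is a homeomorphism from a neighborhood of $0$ in $\Delta$ onto a neighborhood of $p$ in $\Sigma$.

Thus $\Sigma$ consists of four arcs issuing from $p$ near that point, and is a $1$-manifold elsewhere. Because $\Sigma$ is connected, each component of $\Sigma^*$ is an open interval with one of these arcs as an end. Because $\Sigma$ is simply connected, no component has such an arc at both ends. So $\Sigma$, like $\Delta$, is a union of four rays with a common origin. We obtain $G$ by restricting $g$ to a small closed neighborhood of $0$ and extending along each ray.
\end{proof}

\begin{prop}\label{prop:case2}
If $f$ has exactly one fixed point, there is a homeomorphism $H$ of $\R^2$ with $H\circ A^t=\varphi^t\circ H$ for all $t$.
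\end{prop}

\begin{proof}
For $z\in\Delta\setminus\{0\}$ near $0$ we have $\pi(h(z))=G(z)\in\Sigma^*$. Therefore $h(z)=\varphi^{\theta(z)}(G(z))$, where $\theta=-\tau\circ h$ is continuous. Keep $\theta$ on a small punctured neighborhood of $0$, and extend it continuously along the four rays of $\Delta\setminus\{0\}$. Define $H=h$ on $Z$, and
\[
H(A^tz)=\varphi^{t+\theta(z)}(G(z))\qquad\text{for } z\in\Delta\setminus\{0\},\ t\in\R.
\]
Then $H\circ A^t=\varphi^t\circ H$.

By Proposition~\ref{prop:section}(2), $H$ is a homeomorphism from $\R^2\setminus Z$ onto $\Omega=\R^2\setminus\pi^{-1}(p)$. By Lemma~\ref{lem:cross}(1) it is therefore a bijection of the plane. It coincides with $h$ on a set $\{|xy|<\epsilon\}$, so it is also continuous at the points of $Z$. By invariance of domain, $H$ is a homeomorphism.
\end{proof}

Setting $t=1$ in Propositions~\ref{prop:case1} and~\ref{prop:case2} proves Theorem A.

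\section*{Appendix: Uniqueness of the fixed point}

Theorem~\ref{thm:Mendes} is quoted from \cite{Mendes} in \cite{GN2} as well, and a reader who accepts it can stop here. We include a proof so that Theorem A rests only on classical results; no novelty is claimed for it.

In a foliation of the plane, every leaf is a properly embedded line dividing the plane into two sides, and a transverse arc meets each leaf at most once \cite{HR}. An $f$-invariant stable or unstable leaf is thus complete in arc length, and is contracted by a power of $f$ or $f^{-1}$. So it contains exactly one fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:Mendes}]
We first claim that no stable arc $J$ joins two distinct invariant unstable leaves. Otherwise, the unstable leaves through the interior of $J$ are exactly those separating these two. So $f$ permutes the unstable leaves that meet $J$, and induces a homeomorphism of $J$ fixing both endpoints. Any fixed point of this homeomorphism corresponds to the unstable leaf of a fixed point $r$ of $f$. It is attracting, because the nearby unstable leaves cross the stable leaf of $r$. But a homeomorphism of a compact interval that fixes both endpoints cannot have only attracting fixed points.

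For a fixed point $p$, let $D_p$ be the union of the stable leaves that meet the unstable leaf of $p$. This is a connected, invariant, open neighborhood of $p$. By the claim, these sets are disjoint for distinct fixed points, so $p$ is the only fixed point in $\overline{D_p}$.

Suppose $q\neq p$ is fixed. The component $V$ of $\R^2\setminus\overline{D_p}$ containing $q$ is invariant and is a union of stable leaves. Choose $w\in\partial V$, and let $\ell\subset\partial D_p$ be its stable leaf. If $V$ and $D_p$ lay on the same side of $\ell$, both would accumulate at $w$ along a transverse arc on that side. A point of $V$ would then lie between two points of $D_p$ on this arc, and its stable leaf would disconnect $D_p$. So $V$ is the side of $\ell$ opposite to $D_p$. Hence $\ell=\partial V$ is invariant, and there is a fixed point in $\partial D_p$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

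\bibitem{BD} S. Ben Ovadia and J. DeWitt, \emph{Anosov diffeomorphisms of open surfaces}, Geom. Dedicata \textbf{219} (2025); arXiv:2407.16650.

\bibitem{Caristi} J. Caristi, \emph{Fixed point theorems for mappings satisfying inwardness conditions}, Trans. Amer. Math. Soc. \textbf{215} (1976), 241--251.

\bibitem{GN1} J. Groisman and Z. Nitecki, \emph{Foliations and conjugacy: Anosov structures in the plane}, arXiv:1306.2670.

\bibitem{GN2} J. Groisman and Z. Nitecki, \emph{Foliations and conjugacy, II: The Mendes conjecture for time-one maps of flows}, arXiv:1812.04689.

\bibitem{HR} A. Haefliger and G. Reeb, \emph{Vari\'et\'es (non s\'epar\'ees) \`a une dimension et structures feuillet\'ees du plan}, Enseign. Math. (2) \textbf{3} (1957), 107--125.

\bibitem{Hart} D. Hart, \emph{On the smoothness of generators}, Topology \textbf{22} (1983), 357--363.

\bibitem{Lewowicz} J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

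\bibitem{LRR} Z. Li, A. Rojas and S. Roma\~na, \emph{Affine Anosov maps on $\R^n$: classification, index spectrum, and stability at infinity}, arXiv:2608.10975.

\bibitem{Loj} S. \L ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984, 115--117.

\bibitem{Matsumoto} S. Matsumoto, \emph{An example of a planar Anosov diffeomorphism without fixed points}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 923--934.

\bibitem{Mendes} P. Mendes, \emph{On Anosov diffeomorphisms on the plane}, Proc. Amer. Math. Soc. \textbf{63} (1977), 231--235.

\bibitem{PdM} J. Palis and W. de Melo, \emph{Geometric Theory of Dynamical Systems}, Springer, New York, 1982.

\bibitem{UY} R. Ures and T. Yu, \emph{Anosov diffeomorphisms of finite-type surfaces}, arXiv:2609.18253.

\bibitem{White} W. White, \emph{An Anosov translation}, Dynamical Systems (Salvador, 1971), Academic Press, New York, 1973, 667--670.

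\bibitem{Wilson} F. W. Wilson, \emph{The structure of the level surfaces of a Lyapunov function}, J. Differential Equations \textbf{3} (1967), 323--329.

\end{thebibliography}

\end{document}
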